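\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Gc}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Magnetic resonances outside an obstacle]
{A short proof of the asymptotics of magnetic resonances outside an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

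\begin{document}

\begin{abstract}
We consider the three-dimensional Schr\"odinger operator with constant magnetic
field outside a compact obstacle, with a Dirichlet, Neumann or Robin boundary
condition. We give a short proof of the theorem of Bruneau and Sambou on the number
and the location of its resonances near a Landau level. The proof uses no layer
potentials, no pseudodifferential operators and no external counting theorem for
characteristic values. It also shows that their assumption on the absence of an
isolated resonance at the Landau level can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The Landau levels have infinite multiplicity, and for this reason a localized
perturbation of a magnetic Hamiltonian can create infinitely many eigenvalues or
resonances near each of them. In dimension two one finds clusters of eigenvalues.
These are described in \cite{RW} for electric potentials, and in \cite{PR},
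\cite{Pe}, \cite{GKP} for Dirichlet, Neumann and Robin obstacles respectively.

In dimension three the Landau levels are thresholds of the continuous spectrum, and
the clusters consist of resonances. Bony, Bruneau and Raikov \cite{BBR1},
\cite{BBR2} counted them for generic potentials of fixed sign. Bruneau and Sambou
\cite{BS} then treated obstacles, under a non-degeneracy assumption at the
threshold. The spectral shift function of an obstacle was studied later by Bruneau
and Raikov \cite{BR}.

Let us describe the setting of \cite{BS}. For $b>0$, put $A=\frac b2(-x_2,x_1,0)$,
$\nabla^A=\nabla-iA$ and $H_0=-(\nabla^A)^2$. In
$L^2(\R^3)=L^2(\R^2)\otimes L^2(\R)$ we have
\begin{equation}\label{H0}
H_0=\sum_{j\ge0}p_j\otimes(\Lambda_j-\partial_3^2),\qquad \Lambda_j=(2j+1)b,
\end{equation}
where $p_j$ is the eigenprojection of the two-dimensional Landau Hamiltonian for the
Landau level $\Lambda_j$. The obstacle $K\subset\R^3$ is the closure of a non-empty
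bounded open set with smooth boundary $\Sigma$, and $\Omega=\R^3\setminus K$. Given
a smooth real function $\gamma$ on $\Sigma$, the Robin operator $H_\Omega^\gamma$ is
defined by the form
\begin{equation}\label{form}
\int_\Omega|\nabla^Au|^2\,dx+\int_\Sigma\gamma|u|^2\,d\sigma,\qquad
u\in H^1_A(\Omega)=\{u\in L^2(\Omega):\nabla^Au\in L^2(\Omega)\}.
\end{equation}
For $\gamma=0$ this is the Neumann operator. Restricting the form to the closure of
$C_0^\infty(\Omega)$ gives the Dirichlet operator $H_\Omega^\infty$.

Throughout, $q\in\N=\{0,1,\dots\}$ and $l\in\{\infty,\gamma\}$ are fixed. We write
\[
z=\Lambda_q+k^2,\qquad \eta=\sqrt{2b},\qquad D=\{k\in\C:|k|<\eta\},\qquad
D^*=D\setminus\{0\},
\]
and $D_+=\{k\in D:\Re k>0,\ \Im k>0\}$. The resolvent
\[
R(k)=(H_\Omega^l-z)^{-1}:e^{-\eta|x_3|}L^2(\Omega)\longrightarrow
e^{\eta|x_3|}L^2(\Omega)
\]
continues meromorphically from $D_+$ to $D^*$ (see Proposition \ref{p:char}).

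\begin{definition}
If $k\in D^*$ is a pole of $R$, we call $\Lambda_q+k^2$ a resonance of
$H_\Omega^l$. Its multiplicity $\mult(k)$ is the rank of the residue of $R\,dz$ at
$k$.
\end{definition}

The poles and these ranks are determined by the matrix elements of $R$ between
compactly supported functions. They are therefore the same as with the exponential
weights of \cite{BS}.

Our purpose is to prove the main theorem of \cite{BS} by elementary means, and for
every obstacle. Section \ref{s:result} contains the statement and a comparison with
the earlier proof. In Section \ref{s:res} we identify the resonances with the poles
of the inverse of a Fredholm family. In Section \ref{s:proof} we deduce the theorem
from two propositions, which are proved in Sections \ref{s:toep} and \ref{s:abs}.
The appendix recalls the proof of a standard fact on determinants.

\section{Statement of the main result}\label{s:result}

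For small $r>0$ put $\varphi(r)=|\ln r|/\ln|\ln r|$.

\begin{theorem}\label{t:main}
Let $K\subset\R^3$ be any smooth compact domain, and let $q\in\N$. The resonances
$\Lambda_q+k^2$ of $H_\Omega^l$ have the following properties.

\textup{\textbf{(i)}} For $l=\infty,\gamma$ and every fixed $r_0\in(0,\sqrt{2b})$,
\[
\sum_{r<|k|<r_0}\mult(k)=\varphi(r)\,(1+o(1)),\qquad r\searrow0.
\]

\textup{\textbf{(ii)}} If $l=\infty$, then $\Im k<0$ when $|k|$ is small, and
$\Re k=o(|k|)$ as $k\to0$.

\textup{\textbf{(iii)}} If $l=\gamma$, then $\Im k>0$ when $|k|$ is small, and
$\Re k=o(|k|)$ as $k\to0$.
\end{theorem}

This is \cite[Theorem 2.1]{BS}, where it is assumed in addition that $K$ produces no
isolated resonance at $\Lambda_q$ in the sense of \cite[Definition 4.7]{BS}. The
consequences for eigenvalues drawn there also become unconditional.

\begin{corollary}\label{c:eig}
For some $\lambda_0>0$, the operator $H_\Omega^\infty$ has no eigenvalue $z$ with
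$0<|z-\Lambda_q|<\lambda_0$, and $H_\Omega^\gamma$ has none in
$(\Lambda_q,\Lambda_q+\lambda_0)$. The number of eigenvalues of $H_\Omega^\gamma$
below $b-\lambda$ is $\frac12\varphi(\lambda)(1+o(1))$ as $\lambda\searrow0$.
\end{corollary}

The proof in \cite{BS}, the only one we know of, starts from a Birman--Schwinger
reduction for a difference of resolvents. We keep this reduction. In the magnetic
setting the use of this difference comes from \cite{PR}, and the cut-off identity
\eqref{cutoff} is taken from \cite[Section 5.1]{PR} and \cite[Lemma 4.1]{BR}. As in
\cite{BS}, the function $\varphi$ arises from the Toeplitz operator of a disc
\cite{RW}. We replace the two long steps that lie in between.

The first is the comparison with Toeplitz operators. In \cite[Sections 5--7]{BS} it
rests on the singularity of the Green kernel, on layer potentials and on the
ellipticity of Dirichlet--Robin maps. Here it follows from the two inequalities
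\eqref{twosided}, for all boundary conditions at once. The lower bound is obtained
by restricting a function to $K$.

The second is the passage from eigenvalues to resonances. For this, \cite{BS}
invokes the general counting theorem of \cite{BBR2}, whose invertibility hypothesis
is the source of the assumption on $K$. We argue directly, using two features of the
problem. The imaginary part of the free resolvent has a sign, and after one change
of the Fredholm family this sign makes the invertibility automatic. Moreover, the
Toeplitz eigenvalues are so sparse that many circles $|k|=r$ stay far from all of
them, and on these circles the argument principle suffices. The second feature is
special, and we do not recover the general results of \cite{BBR2}.

Some devices in this argument are classical. Compactness is used to turn strong
limits into norm limits, as in Keldysh's theory of weak perturbations
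\cite[Chapter V]{GK} and in \cite[Lemma 4.1]{BBR2}. The addition of an absorbing
term, with the quadratic estimate it yields, is familiar from Mourre's method
\cite{Mo}. Multiplicities are treated in the manner of Gohberg and Sigal \cite{GS}.

\section{Resonances and the difference of resolvents}\label{s:res}

Scalar products are linear in the first argument, and $\Im S=(S-S^*)/2i$. We use the
analytic Fredholm theorem in the following form \cite[Appendix C]{DZ}. Let $\Psi$ be
holomorphic on a connected open set, with $\Psi-I$ compact, and invertible at one
point. Then $\Psi^{-1}$ is meromorphic, and the coefficients of its principal parts
have finite rank.

\subsection{Auxiliary operators}

Let $\Hc=L^2(\R^3)=L^2(\Omega)\oplus L^2(K)$ and $\Hc_\pm=e^{\pm\eta|x_3|}\Hc$. The
scalar product of $\Hc$ puts $\Hc_-$ and $\Hc_+$ in duality. Let $H_K^{-\gamma}$ be
defined by \eqref{form} with $K,-\gamma$ in place of $\Omega,\gamma$. Fix $c\ge2b$,
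so large in the Robin case that $H_\Omega^\gamma+c\ge1$ and $H_K^{-\gamma}+c\ge1$.
Put
\[
B_0=(H_0+c)^{-1},\qquad B=(H_\Omega^l+c)^{-1}\oplus B_K,\qquad V=\eps(B_0-B),
\]
where
\[
\eps=1,\ B_K=0\quad\text{if }l=\infty;\qquad\quad
\eps=-1,\ B_K=(H_K^{-\gamma}+c)^{-1}\quad\text{if }l=\gamma.
\]
In both cases $B_K$ is compact and self-adjoint.

We have $V\ge0$. Indeed, $\langle B_0g,g\rangle$ and $\langle Bg,g\rangle$ are the
suprema of $2\Re\langle g,u\rangle-Q(u)-c\|u\|^2$ over the domains of the
corresponding forms $Q$. The Dirichlet form is a restriction of the form of $H_0$.
The form of $H_\Omega^\gamma\oplus H_K^{-\gamma}$ is an extension of it, since the
two boundary terms cancel on $H^1_A(\R^3)$. We set $M=V^{1/2}$.

By \eqref{H0}, $B_0$ is the convolution in $x_3$ with the kernel
\begin{equation}\label{kernel}
\sum_{j\ge0}\frac{e^{-\kappa_j|t|}}{2\kappa_j}\,p_j,\qquad
\kappa_j=\sqrt{\Lambda_j+c}.
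\end{equation}
The norm of this kernel is $e^{-\kappa_0|t|}/2\kappa_0$, and $\kappa_0>\eta$. Hence
$B_0$ acts boundedly on $\Hc_-$ and on $\Hc_+$.

\begin{lemma}\label{l:M}
The operator $M$ extends to a compact operator $\Hc_+\to\Hc$, and it maps $\Hc$
compactly into $\Hc_-$. If $\Uc$ is an open ball containing $K$, there is $C>0$ such
that for all $g\in\Hc_+$
\begin{equation}\label{twosided}
C^{-1}\big\|(B_0g)|_K-B_K(g|_K)\big\|_{L^2(K)}\le\|Mg\|\le
C\big(\|g\|_{L^2(\Uc)}+\|B_0g\|_{L^2(\Uc)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(\Uc)$ equal to $1$ near $K$. For $g\in\Hc$ put
\[
Eg=(H_0+c)\chi B_0g=\chi g+[H_0,\chi]B_0g.
\]
The function $u=(1-\chi)B_0g$ belongs to the domain of $H_0$ and vanishes near $K$.
Thus $u|_\Omega$ belongs to the domain of $H_\Omega^l$, and both $B_0$ and $B$ send
$(H_0+c)u=g-Eg$ to $u$. It follows that $g-Eg\in\ker V=\ker M$, that is,
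\begin{equation}\label{cutoff}
M=ME=M\one_\Uc E.
\end{equation}
The interior elliptic estimate for the equation $(H_0+c)B_0g=g$ bounds $\|Eg\|$ by
the right side of \eqref{twosided}. This proves the upper bound, and shows that $E$
extends to a bounded operator $\Hc_+\to\Hc$. The lower bound is the inequality
$\|Vg\|_{L^2(K)}\le\|M\|\,\|Mg\|$. Both bounds pass to $\Hc_+$ by density.

Since $V$ is bounded from $\Hc$ to $H^1_A(\Omega)\oplus H^1_A(K)$, Rellich's theorem
shows that $\one_\Uc V\one_\Uc=(M\one_\Uc)^*M\one_\Uc$ is compact. So $M\one_\Uc$ is
compact, and by \eqref{cutoff} so is $M:\Hc_+\to\Hc$. Its adjoint is
$M:\Hc\to\Hc_-$.
\end{proof}

In particular, $B=B_0-\eps M^2$ is bounded on $\Hc_-$ and on $\Hc_+$.

\subsection{The free resolvent near a Landau level}

Let $\Ec=\Ran p_q$. For $k\in D$ define $J(k):\Ec\to\Hc_+$ by
$J(k)f=f\otimes\cos(kx_3)$. This operator depends holomorphically on $k$.

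\begin{lemma}\label{l:free}
There is a holomorphic family $R_1(k):\Hc_-\to\Hc_+$, $k\in D$, such that
\begin{equation}\label{R0}
R_0(k):=(H_0-z)^{-1}=R_1(k)+\frac i{2k}J(k)J(\bar k)^*,\qquad k\in D_+,
\end{equation}
and $\Im\langle R_1(k)g,g\rangle\ge0$ for $0<k<\eta$ and $g\in\Hc_-$.
\end{lemma}

\begin{proof}
Decompose $R_0$ according to \eqref{H0}. The terms $j>q$ together form the resolvent
of a self-adjoint operator with spectrum $[\Lambda_q+2b,\infty)$. It is holomorphic
in $D$ and self-adjoint for real $k$.

For $j\le q$, the $j$th term is $p_j$ tensored with the operator of kernel
$\frac i{2k_j}e^{ik_j|t-s|}$. Here $k_q=k$, and for $j<q$ the number $k_j$ is the
principal square root of $\Lambda_q-\Lambda_j+k^2$. In the latter case
$\Re(k_j^2)>0$, so $2(\Im k_j)^2\le|\Im(k_j^2)|\le|k|^2$. Hence $|\Im k_j|<\eta$ for
all $j\le q$ and $k\in D$. After multiplication by $e^{-\eta(|t|+|s|)}$, these
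kernels are therefore holomorphic with values in $L^2(\R^2)$, except for the pole of
the $q$th one at $k=0$. That pole disappears when we subtract
$\frac i{2k}\cos kt\cos ks$, which gives \eqref{R0}.

For $k>0$, the imaginary parts of the resulting operators have the kernels
\[
\frac{\cos k_jt\cos k_js+\sin k_jt\sin k_js}{2k_j}\quad(j<q),\qquad
\frac{\sin kt\sin ks}{2k}\quad(j=q).
\]
They are thus non-negative.
\end{proof}

\subsection{Characterisation of the resonances}

Let $\Psi$ be an operator-valued function, meromorphic near $k_0$. Consider the
germs $\Psi h$, where $h$ runs over the holomorphic vector-valued germs at $k_0$,
and take them modulo holomorphic germs. We denote the dimension of this space by
$\deg_{k_0}\Psi$. It does not depend on the local coordinate. Directly from the
definition,
\begin{equation}\label{deg}
\deg_{k_0}(P_0+P_1\Psi P_2)\le\deg_{k_0}\Psi\qquad
\text{if $P_0,P_1,P_2$ are holomorphic at $k_0$.}
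\end{equation}
The following standard fact is proved in the appendix.

\begin{lemma}\label{l:det}
Let $W-I$ be holomorphic near $k_0$ with values in the trace class, and let
$\det W\not\equiv0$. Then $\deg_{k_0}W^{-1}$ is the order of vanishing of $\det W$
at $k_0$.
\end{lemma}

Formula \eqref{R0} continues $R_0$ to $D^*$. For $k\in D^*$ put
\begin{equation}\label{defF}
\mu(k)=(z+c)^{-1},\qquad G_0(k)=\mu^{-1}+\mu^{-2}R_0(k),\qquad
F(k)=\eps I+MG_0(k)M.
\end{equation}
By Lemma \ref{l:M}, $F-\eps I$ is a holomorphic family of compact operators on
$\Hc$.

\begin{proposition}\label{p:char}
The operator $F(k)$ is invertible for $k\in D_+$. The resolvent $R$ continues
meromorphically to $D^*$, with residues of finite rank. For all but finitely many
$k\in D^*$ we have $\mult(k)=\deg_kF^{-1}$, and $k$ is a pole of $R$ if and only if
it is a pole of $F^{-1}$.
\end{proposition}

\begin{proof}
For $k\in D_+$ the number $\mu$ is not real, $G_0=(\mu-B_0)^{-1}$, and
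\begin{equation}\label{G}
G:=(\mu-B)^{-1}=(\mu^{-1}+\mu^{-2}R)\oplus(\mu-B_K)^{-1}.
\end{equation}
The resolvent identities $G_0-G=\eps G_0M^2G=\eps GM^2G_0$ give
\begin{equation}\label{krein}
F^{-1}=\eps I-MGM,\qquad G=G_0-G_0MF^{-1}MG_0.
\end{equation}
By the analytic Fredholm theorem, $F^{-1}$ is meromorphic in $D^*$ with principal
parts of finite rank. The same then holds for $G:\Hc_-\to\Hc_+$ and for $R$. By
\eqref{deg} and \eqref{krein}, $\deg_kG=\deg_kF^{-1}$ for every $k\in D^*$.

Near $k_0\in D^*$ we use $\mu$ as a coordinate. Let $\mu_0=\mu(k_0)$, and for
$j\ge1$ let $\Gamma_j$ be the coefficient of $(\mu-\mu_0)^{-j}$ in $G$. The
identities $G(\mu-B)=I=(\mu-B)G$ persist by continuation, as identities between
operators $\Hc_-\to\Hc_+$. The first gives $\Gamma_{j+1}=\Gamma_j(B-\mu_0)$, so that
$\Ran\Gamma_j\subset\Ran\Gamma_1$. Hence the residues of the germs $Gh$ form exactly
the space $\Ran\Gamma_1$. The second shows that the coefficients $a_j$ of
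$(\mu-\mu_0)^{-j}$ in $Gh$ satisfy $a_{j+1}=(B-\mu_0)a_j$ for $j\ge1$. Hence $Gh$ is
holomorphic as soon as its residue vanishes. Therefore
$\deg_{k_0}G=\rank\Gamma_1$.

Since $B_K$ is compact and $|\mu|$ is bounded below on $D$, we have
$\mu_0\notin\sigma(B_K)$ for all but finitely many $k_0$. At such a point,
\eqref{G} and $d\mu=-\mu^2dz$ show that $G\,d\mu+(R\oplus0)\,dz$ is holomorphic.
Thus $R$ has a pole at $k_0$ if and only if $G$ does, and
$\rank\Gamma_1=\mult(k_0)$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\subsection{Preliminary results}

Inserting \eqref{R0} in \eqref{defF}, we find
\begin{equation}\label{FLX}
F(k)=L(k)+\frac ik\,X(k)X(\bar k)^*,
\end{equation}
where
\begin{equation}\label{LX}
L=\eps I+\mu^{-1}M^2+\mu^{-2}MR_1M,\qquad X=2^{-1/2}\mu^{-1}MJ
\end{equation}
are holomorphic in the whole disc $D$. For a compact operator $T\ge0$, let $n(r,T)$
be the number of its eigenvalues larger than $r$, counted with multiplicity.

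\begin{proposition}\label{p:toep}
The family $X(k):\Ec\to\Hc$ is holomorphic in $D$ with values in the
Hilbert--Schmidt class, and $n(r,X(0)^*X(0))\sim\varphi(r)$ as $r\searrow0$.
\end{proposition}

The next statement is abstract: $\Ec$ and $\Hc$ may be any separable Hilbert spaces,
and $\eps=\pm1$.

\begin{proposition}\label{p:abs}
Let $F$ have the form \eqref{FLX}, and assume that
\begin{itemize}
\item[(a)] $L-\eps I$ and $X$ are holomorphic in $D$, with values in the compact and
in the Hilbert--Schmidt operators respectively;
\item[(b)] $\Im L(k)\ge0$ for $0<k<\eta$;
\item[(c)] $F$ is invertible at some point of $D^*$.
\end{itemize}
Then the following assertions hold.

\textup{\textbf{(i)}} If $k\to0$ through poles of $F^{-1}$, then
$\eps ik/|k|\to1$.

\textup{\textbf{(ii)}} There is an operator $T\ge0$, with $T-X(0)^*X(0)$ of finite
rank, such that for fixed $r_0\in(0,\eta)$
\[
\sum_{r<|k|<r_0}\deg_kF^{-1}=n(r,T)+O(1)
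\]
as $r\searrow0$ through the values satisfying
\begin{equation}\label{gap}
\sigma(T)\cap(r/2,2r)=\emptyset.
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{t:main}}

The operators \eqref{LX} satisfy (a) by Lemma \ref{l:M} and Proposition
\ref{p:toep}, (b) by Lemma \ref{l:free}, and (c) by Proposition \ref{p:char}.
Propositions \ref{p:char} and \ref{p:abs}(i) show that $k/|k|\to-\eps i$ as $k\to0$
through resonances. This proves \textbf{(ii)} and \textbf{(iii)}.

Let $\mathcal N(r)$ be the sum in \textbf{(i)}. It is a non-increasing function of
$r$, and it equals $n(r,T)+O(1)$ for the small $r$ satisfying \eqref{gap}. A
perturbation of finite rank changes a counting function by $O(1)$, so
$n(r,T)\sim\varphi(r)=o(|\ln r|)$.

Fix $\theta\in(0,1)$. Each of the intervals $(r^{1+\theta},r)$ and
$(r,r^{1-\theta})$ contains at least $\theta|\ln r|/\ln4-1$ disjoint intervals of
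the form $(s/2,2s)$, but only $o(|\ln r|)$ eigenvalues of $T$. For small $r$, each
of them therefore contains a radius satisfying \eqref{gap}. By monotonicity,
\[
n(r^{1-\theta},T)-O(1)\le\mathcal N(r)\le n(r^{1+\theta},T)+O(1).
\]
Since $\varphi(r^{1\pm\theta})\sim(1\pm\theta)\varphi(r)$ and $\theta$ is arbitrary,
\textbf{(i)} follows. \qed

\subsection{Proof of Corollary \ref{c:eig}}

An eigenvalue close to $\Lambda_q$ gives a pole of $R$ with $k>0$ if it lies above
$\Lambda_q$, and with $k\in i(0,\infty)$ if it lies below. The first assertion thus
follows from \textbf{(ii)} and \textbf{(iii)}. Since $V$ is compact, the spectrum of
$H_\Omega^\gamma$ below $b$ is discrete. For $q=0$ and $\Im k>0$, the operator
$R(k)$ is the resolvent itself, so its poles there are these eigenvalues, with their
multiplicities. Now apply \textbf{(iii)}, and \textbf{(i)} with $r=\sqrt\lambda$.
\qed

\section{Comparison with the Toeplitz operator of a disc}\label{s:toep}

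This section contains the proof of Proposition \ref{p:toep}. For a disc
$\Delta\subset\R^2$ of radius $\rho$, let $T_\Delta=p_q\one_\Delta p_q$, acting on
$\Ec$. After a magnetic translation, $\Delta$ is centred at the origin. Then
$T_\Delta$ is diagonal in the angular momentum basis, and its eigenvalues are
\cite[Lemma 3.3]{RW}
\[
\nu_m=\frac{q!}{(m+q)!}\int_0^{b\rho^2/2}\xi^me^{-\xi}
\bigg(\sum_{j=0}^q\binom{m+q}{q-j}\frac{(-\xi)^j}{j!}\bigg)^2d\xi,
\qquad m\ge-q.
\]
As $m\to\infty$, the sum is equivalent to $m^q/q!$, uniformly for bounded $\xi$. The
logarithm of the integral is therefore $O(m)$, and $\ln\nu_m=-m\ln m+O(m)$, in
accordance with \cite[Proposition 3.2]{RW}. Consequently $T_\Delta$ is of trace
class, and
\begin{equation}\label{disc}
n(r,T_\Delta)\sim\varphi(r),\qquad r\searrow0.
\end{equation}

Choose discs $\Delta_0,\Delta_1$ and a non-empty open interval $I_0$ such that
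$\Delta_0\times I_0\subset K$ and $\Uc\subset\Delta_1\times\R$. For $f\in\Ec$,
formula \eqref{kernel} gives $B_0J(k)f=\mu(k)J(k)f$. We apply \eqref{twosided} to
$g=J(k)f$.

The upper bound gives $\|X(k)f\|^2\le C\langle T_{\Delta_1}f,f\rangle$, uniformly
for $k\in D$. Thus $X$ is bounded in the Hilbert--Schmidt norm. Being holomorphic in
the operator norm, it is also holomorphic in the Hilbert--Schmidt norm.

The lower bound, at $k=0$, gives
\[
\|X(0)f\|\ge C^{-1}\big\|(\mu(0)-B_K)\big((f\otimes1)|_K\big)\big\|_{L^2(K)}.
\]
As $B_K$ is compact and $\mu(0)\neq0$, the operator $\mu(0)-B_K$ has a kernel of
finite dimension $d$, and it is bounded below on the orthogonal complement of this
kernel. Hence $\|X(0)f\|^2\ge C^{-1}\langle T_{\Delta_0}f,f\rangle$, with a new
constant $C$, on a subspace of $\Ec$ of codimension at most $d$. The min-max
principle yields
\[
n(Cr,T_{\Delta_0})-d\le n(r,X(0)^*X(0))\le n(r/C,T_{\Delta_1}).
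\]
We conclude by \eqref{disc}, since $\varphi(C^{\pm1}r)\sim\varphi(r)$. \qed

\section{Fredholm families with non-negative imaginary part}\label{s:abs}

It remains to prove Proposition \ref{p:abs}. We write $Y(k)=X(\bar k)^*$.

\subsection{Reduction to a determinant}

We first replace the singular factor $i/k$ in \eqref{FLX} by the constant $i$.

\begin{lemma}\label{l:N}
The family $F_1=L+iXY$ has a meromorphic inverse in $D$. The function
$N=YF_1^{-1}X$ is holomorphic near $0$ with values in the trace class, and
$\Im N(k)\le0$ for small $k\ge0$.
\end{lemma}

\begin{proof}
For $k>0$, assumption (b) gives
\begin{equation}\label{diss}
\Im\langle F_1u,u\rangle\ge\|Yu\|^2.
\end{equation}
So $F_1u=0$ implies $Yu=0$, and then $Fu=0$. By (c) and the analytic Fredholm
theorem, $F(k)$ is invertible for some $k>0$. At that point $F_1(k)$ is injective,
hence invertible. The analytic Fredholm theorem now applies to $\eps F_1$ in $D$,
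and by (a) the function $N$ is meromorphic with values in the trace class.

For small $k>0$, take $u=F_1^{-1}Xf$ in \eqref{diss}. We get
$\Im\langle f,Nf\rangle\ge\|Nf\|^2$. Thus $\Im N(k)\le0$ and $\|N(k)\|\le1$. The
last bound excludes a pole at $0$.
\end{proof}

We have $F=F_1+sXY$ with $s=i(1-k)/k$. Put $W=I+sN$. For small $k\ne0$ the operator
$F_1$ is invertible. Then $F$ is invertible if and only if $W$ is, and
\[
W^{-1}=I-sYF^{-1}X,\qquad F^{-1}=F_1^{-1}-sF_1^{-1}XW^{-1}YF_1^{-1}.
\]
By \eqref{deg} and Lemma \ref{l:det},
\begin{equation}\label{order}
\deg_kF^{-1}\ \text{is the order of vanishing of $\det W$ at $k$, for small
$k\ne0$.}
\end{equation}
From here on we use the variable $w=\eps ik$. Write
\begin{equation}\label{W}
\eps(1-k)N(k)=N_0+wN_1(w),\qquad\text{so that}\qquad W=I-\frac{N_0}w-N_1(w).
\end{equation}
Here $N_0=\eps N(0)$, and $N_1$ is holomorphic near $0$ with values in the trace
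class.

\subsection{The leading coefficient}

\begin{lemma}\label{l:T}
There exist an operator $T\ge0$, with $T-X(0)^*X(0)$ of finite rank, and a compact
operator $\Theta$ on $\Ec$, such that
\[
N_0=T^{1/2}(I+\Theta)T^{1/2},\qquad \Pi\Theta=\Theta\Pi=0,
\]
and such that $U_0=I+\Theta-\Pi N_1(0)\Pi$ is invertible. Here $\Pi$ is the
orthogonal projection onto $\ker T$.
\end{lemma}

\begin{proof}
Let $S$ be the constant term of the Laurent series of $\eps F_1^{-1}$ at $0$. Since
$\eps F_1^{-1}-I$ has compact values, $S-I$ is compact. The coefficients of the
negative powers have finite rank, so $N_0=X(0)^*SX(0)+S'$ with $S'$ of finite rank.
Choose an orthogonal projection $P$ of finite rank with $S'=PS'P$, and define
\[
Z:\Ec\to\Hc\oplus\Ran P,\qquad Zf=(X(0)f,Pf).
\]
Then $N_0=Z^*S_1Z$, where $S_1$ is the compression of $S\oplus S'$ to
$\overline{\Ran Z}$. The operator $S_1-I$ is compact.

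We have $\eps\Im S_1\le0$, because
$\eps\langle S_1Zf,Zf\rangle=\langle N(0)f,f\rangle$. If $S_1u=0$, then
$\langle(\Im S_1)u,u\rangle=0$, hence $(\Im S_1)u=0$, hence $S_1^*u=0$. So the
finite-dimensional space $\ker S_1$ reduces $S_1$. By the Fredholm alternative,
$S_1$ is invertible on $\mathcal K=\overline{\Ran Z}\ominus\ker S_1$.

Let $Z_1:\Ec\to\mathcal K$ be $Z$ followed by the orthogonal projection onto
$\mathcal K$. Then $N_0=Z_1^*S_1Z_1$, and $T=Z_1^*Z_1$ differs from $X(0)^*X(0)$ by
an operator of finite rank. As $Z_1$ has dense range, its polar decomposition is
$Z_1=OT^{1/2}$ with $O:(\ker T)^\perp\to\mathcal K$ unitary. Put $\Theta=O^*S_1O-I$
on $(\ker T)^\perp$ and $\Theta=0$ on $\ker T$. This gives the factorization of
$N_0$. The operator $U_0$ is block diagonal, and its block on $(\ker T)^\perp$ is
the invertible operator $O^*S_1O$.

Since $N_1(0)$ is compact, it remains to see that $U_0$ is injective on $\ker T$.
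Let $f\in\ker T$ satisfy $\Pi N_1(0)f=f$. Then $N_0f=0$, and \eqref{W} gives
\[
(1-k)\langle N(k)f,f\rangle=ik\|f\|^2+O(k^2).
\]
For small $k>0$ the left side has non-positive imaginary part. Hence $f=0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:abs}}

For $0<\delta\le1$ let
\[
\Gc_\delta=\{w\ne0:\ |w-t|\ge\delta(|w|+t)\ \text{for all }t\in\sigma(T)\}.
\]
For small $w\in\Gc_\delta$ put $r=|w|$ and
\[
U(w)=(T+r)^{1/2}\,(I-T/w)^{-1}\,W\,(T+r)^{-1/2}.
\]
We claim that
\begin{equation}\label{limit}
\|U(w)-U_0\|\longrightarrow0\qquad\text{as }w\to0\text{ in }\Gc_\delta.
\end{equation}
Indeed, \eqref{W} and Lemma \ref{l:T} give
\[
U(w)=I+\alpha_0(T)\,\Theta\,\beta_0(T)-\alpha_1(T)\,N_1(w)\,\beta_1(T),
\]
where
\[
\alpha_0(t)=\frac{\sqrt{t(t+r)}}{t-w},\quad
\beta_0(t)=\sqrt{\frac t{t+r}},\quad
\alpha_1(t)=\frac w{w-t}\sqrt{\frac{t+r}r},\quad
\beta_1(t)=\sqrt{\frac r{t+r}}.
\]
These four functions are bounded by $1/\delta$ on $\sigma(T)$. As $w\to0$, the first
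two tend pointwise to $\one_{(0,\infty)}$, and the last two to $\one_{\{0\}}$. Hence
$\alpha_0(T),\beta_0(T)\to I-\Pi$ and $\alpha_1(T),\beta_1(T)\to\Pi$ strongly, and
the same holds for the adjoints. Since $\Theta$ and $N_1(0)$ are compact and
$N_1(w)\to N_1(0)$ in norm, the two products converge in norm, to $\Theta$ and to
$\Pi N_1(0)\Pi$. This proves \eqref{limit}.

Fix a ball $\mathcal B$ centred at $U_0$ that consists of invertible operators. By
\eqref{limit}, $U(w)\in\mathcal B$ for all sufficiently small $w\in\Gc_\delta$. In
particular, $W$ is invertible at these points.

\textbf{(i)} Let $0<\theta<\pi$. If $\theta\le|\arg w|\le\pi$, then
$|w-t|\ge\sin(\theta/2)(|w|+t)$ for all $t\ge0$, so $w\in\Gc_{\sin(\theta/2)}$.
Therefore the sufficiently small poles of $F^{-1}$ satisfy $|\arg w|<\theta$. This
is the first assertion.

\textbf{(ii)} Let $r$ be small and satisfy \eqref{gap}. The whole circle $|w|=r$
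then lies in $\Gc_{1/3}$. The operator $T$ is of trace class, so the loop $U(w)$,
$|w|=r$, is continuous in the trace norm. It lies in the convex set of those
elements of $\mathcal B$ that differ from $I$ by a trace class operator. The
determinant does not vanish on this set. Hence
\[
\det U(w)=\frac{\det W}{\det(I-T/w)}
\]
has winding number $0$ along the circle. The denominator is the product of the
factors $(w-t)/w$ over the eigenvalues $t$ of $T$, so its winding number is
$-n(r,T)$. The winding number of $\det W$ is therefore $-n(r,T)$ as well.

Fix a small $r_1\in(0,r_0)$ such that $\det W$ has no zero on $|w|=r_1$. By the
argument principle, the number of zeros of $\det W$ in $r<|w|<r_1$ is $n(r,T)$ plus
a constant. We conclude by \eqref{order}, since $F^{-1}$ has only finitely many
poles in $r_1\le|k|\le r_0$, each of finite degree. \qed

\section{Appendix}

We prove Lemma \ref{l:det}; compare \cite{GS}. Let us multiply $W$, on either side,
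by an invertible holomorphic family that differs from $I$ by a holomorphic trace
class family. This changes neither $\deg_{k_0}W^{-1}$, by \eqref{deg}, nor the order
of $\det W$.

Choose an operator $P$ of finite rank such that $W(k_0)+P$ is invertible. Near
$k_0$, in the decomposition $\Ran P\oplus(\Ran P)^\perp$, we have
\[
W(W+P)^{-1}=I-P(W+P)^{-1}
=\begin{pmatrix}W_1&W_2\\0&I\end{pmatrix}
=\begin{pmatrix}I&W_2\\0&I\end{pmatrix}\begin{pmatrix}W_1&0\\0&I\end{pmatrix}.
\]
We may thus replace $W$ by the finite matrix $W_1$. By the Smith normal form over
the ring of holomorphic germs, we may further assume that $W_1$ is diagonal, with
entries $(k-k_0)^{m_j}$. Both numbers are then equal to $\sum_jm_j$. \qed

\begin{thebibliography}{99}

\bibitem{BBR1} J.-F. Bony, V. Bruneau and G. Raikov, \emph{Resonances and spectral
shift function near the Landau levels}, Ann. Inst. Fourier \textbf{57} (2007),
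629--671.

\bibitem{BBR2} J.-F. Bony, V. Bruneau and G. Raikov, \emph{Counting function of
characteristic values and magnetic resonances}, Comm. Partial Differential Equations
\textbf{39} (2014), 274--305; arXiv:1109.3985.

\bibitem{BR} V. Bruneau and G. Raikov, \emph{Threshold singularities of the spectral
shift function for geometric perturbations of magnetic Hamiltonians}, Ann. Henri
Poincar\'e \textbf{21} (2020); arXiv:1910.01006.

\bibitem{BS} V. Bruneau and D. Sambou, \emph{Counting function of magnetic
resonances for exterior problems}, Ann. Henri Poincar\'e \textbf{17} (2016);
arXiv:1505.06026. Numbering refers to the arXiv version.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering
resonances}, Graduate Studies in Mathematics 200, Amer. Math. Soc., 2019.

\bibitem{GKP} M. Goffeng, A. Kachmar and M. Persson Sundqvist, \emph{Clusters of
eigenvalues for the magnetic Laplacian with Robin condition}, J. Math. Phys.
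\textbf{57} (2016); arXiv:1406.1020.

\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Introduction to the theory of
linear nonselfadjoint operators}, Transl. Math. Monographs 18, Amer. Math. Soc.,
1969.

\bibitem{GS} I. C. Gohberg and E. I. Sigal, \emph{An operator generalization of the
logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR-Sb.
\textbf{13} (1971), 603--625.

\bibitem{Mo} E. Mourre, \emph{Absence of singular continuous spectrum for certain
self-adjoint operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.

\bibitem{Pe} M. Persson, \emph{Eigenvalue asymptotics of the even-dimensional
exterior Landau--Neumann Hamiltonian}, Adv. Math. Phys. (2009); arXiv:0806.4513.

\bibitem{PR} A. Pushnitski and G. Rozenblum, \emph{Eigenvalue clusters of the Landau
Hamiltonian in the exterior of a compact domain}, Doc. Math. \textbf{12} (2007),
569--586; arXiv:0707.4297.

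\bibitem{RW} G. D. Raikov and S. Warzel, \emph{Quasi-classical versus non-classical
spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric
potentials}, Rev. Math. Phys. \textbf{14} (2002), 1051--1072;
arXiv:math-ph/0201006.

\end{thebibliography}

\end{document}
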